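\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem}
\newtheorem*{conjectureA}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definitionA}{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\bullet}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\bL}{\bar\Lambda}
\DeclareMathOperator{\Hom}{Hom}
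\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\FPdim}{FPdim}

\title[Cohomology of braided tensor categories]{Cohomology of braided tensor categories: Drinfeld centers in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron and Plavnik proved that finite generation of cohomology passes from a braided finite tensor category to its Drinfeld center and to all of its duals, provided the characteristic is zero and the M\"uger center is semisimple. We remove the hypothesis on the characteristic. In positive characteristic we also allow any M\"uger center with the Chevalley property, as well as representation categories of Frobenius kernels. In characteristic zero we consider arbitrary M\"uger centers, give a necessary and sufficient condition for the Drinfeld center to have finitely generated cohomology, and compute its Krull dimension.
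\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$, and all tensor categories are finite. For a tensor category $\CC$ we write $H^\bu(\CC,V)=\Ext^\bu_\CC(\1,V)$ and $H^\bu(\CC)=H^\bu(\CC,\1)$.

\begin{definitionA}[\cite{NP}]
The category $\CC$ is of \emph{finite type} if the algebra $H^\bu(\CC)$ and all of the modules $H^\bu(\CC,V)$ are finitely generated. In this case $\Kdim\CC$ denotes the Krull dimension of $H^\bu(\CC)$.
\end{definitionA}

Etingof and Ostrik conjectured that this property always holds \cite{EO}. Negron and Plavnik proposed the following relative version.

\begin{conjectureA}[{\cite[Conjecture 1.1]{NP}}]
The dual $\CC^*_\M$ of a finite type category $\CC$, with respect to any exact module category $\M$, is of finite type. In characteristic $0$ it has the same Krull dimension as $\CC$.
\end{conjectureA}

Their main theorem \cite[Theorem 10.1]{NP} concerns braided $\CC$. It gives the finite type property for all duals, with $\Kdim\CC^*_\M\leq 2\Kdim\CC$, under two hypotheses: the characteristic is $0$, and the M\"uger center of $\CC$ is semisimple. In positive characteristic the general braided results known to us concern the two extreme cases. Non-degenerate categories are covered by \cite[Proposition 5.4]{NP}. The symmetric categories $\rep(G)$ were treated by Friedlander and Negron for Frobenius kernels \cite{FN}, and later by Negron for all finite group schemes \cite{Ne}.

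In this paper we remove the first hypothesis. We also weaken the second, in every characteristic.

\subsection{New examples}
Over any $k$, we find that every tensor category which is Morita equivalent to a braided fusion category is of finite type. So is the Drinfeld center of any braided fusion category. In characteristic $p$ these categories need not be semisimple. One example is the center of the Verlinde category $\Ver_p$, whose structure is studied in \cite{GO}.

We also obtain finite generation for the twisted doubles $D^\omega(G)$ (see \cite{AG}), for every $3$-cocycle $\omega$, when $G$ is a Frobenius kernel or a finite unipotent group scheme. Both families appear in Corollary~\ref{cor:examples}.

\subsection{Description of main results}
Our first result has the same hypothesis on the M\"uger center as the theorem of Negron and Plavnik.

\begin{theoremA}[\ref{thm:main}(i)]
Let $k$ have any characteristic, and let $\CC$ be a braided tensor category of finite type with semisimple M\"uger center $\E$. Then $Z(\CC)$ and all duals $\CC^*_\M$ are of finite type, and
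\[
\Kdim\CC^*_\M\leq 2\Kdim\CC+\Kdim Z(\E).
\]
\end{theoremA}

The last term vanishes in characteristic $0$. In characteristic $p$ it cannot be dropped. For $\CC=\E$ the category of $(\mathbb Z/p)^n$-graded vector spaces, the dual $\rep((\mathbb Z/p)^n)$ attains the bound.

A tensor category has the \emph{Chevalley property} if tensor products of simple objects are semisimple. In characteristic $0$ all symmetric tensor categories have this property, by Deligne's theorem \cite{De}.

\begin{theoremA}[\ref{thm:main}(ii),(iii)]
Let $\operatorname{char}k>0$, and let $\CC$ be a braided tensor category of finite type with M\"uger center $\E$. Suppose that $\E$ has the Chevalley property, or that $\E=\rep(\GG_{(r)})$ for a smooth algebraic group $\GG$. Then $Z(\CC)$ and all duals $\CC^*_\M$ are of finite type. Their Krull dimensions are at most $2\Kdim\CC+\log_2\FPdim\E$ in the first case, and $2\Kdim\CC+\dim\GG$ in the second.
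\end{theoremA}

In characteristic $0$ the M\"uger center is the representation category of a finite supergroup, and the case left open in \cite{NP} is that of a supergroup with nonzero odd part $V$. Roughly speaking, we call $\CC$ \emph{unobstructed} if the operators by which $V$ acts on the M\"uger center extend to all objects of $\CC$, subject to the Leibniz rule. See Definition~\ref{def:unob}.

\begin{theoremA}[\ref{thm:char0}]
Let $\operatorname{char}k=0$, and let $\CC$ be any braided tensor category of finite type. Then $Z(\CC)$ is of finite type if and only if $\CC$ is unobstructed. In that case $\Kdim Z(\CC)=2\Kdim\CC$, and all duals are of finite type with $\Kdim\CC^*_\M\leq2\Kdim\CC$.
\end{theoremA}

The vanishing of a single $\Ext^2$ group implies that $\CC$ is unobstructed (Corollary~\ref{cor:parity}).

These results fall short of the conjecture for all braided categories. In characteristic $p$ we do not treat arbitrary M\"uger centers. In particular we do not recover all of \cite{Ne}, nor do we use it. In characteristic $0$ we do not know whether obstructed categories exist. One of finite type would disprove both conjectures above, since $Z(\CC)$ is a dual of the braided category $\CC\bt\CC^\rev$. The equality $\Kdim\CC^*_\M=\Kdim\CC$ also remains open.

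\subsection{General organization}
In Section~\ref{sec:background} we present the relevant part of $Z(\CC)$ as a flat deformation, over a finite base, of the centralizer of $\E$. Section~\ref{sec:tate} constructs cohomology classes for such deformations. Sections~\ref{sec:p} and~\ref{sec:0} treat characteristic $p$ and characteristic $0$ respectively.

Two classical ideas underlie Section~\ref{sec:tate}. One is Tate's adjunction of divided power variables \cite{Ta}. The other is to apply the ascending chain condition to the transgressions of the powers $x^{p^s}$ of a class $x$. Wilkerson did this for graded cocommutative Hopf algebras by means of Steenrod operations \cite{Wi}, and here divided powers take the place of those operations. The passage from permanent cycles to finite generation goes back to Evens \cite{Ev}; see also \cite{NWW}. The deformations used in \cite{FN,Ne} have a smooth base, which we do not need.

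\section{Background on centralizers and monodromy}\label{sec:background}

\subsection{Conventions and quoted results}
Tensor subcategories are full and closed under subquotients. For a graded vector space $H$, let $\gamma(H)$ be the least integer $d\geq0$ with $\dim H^m=O(m^{d-1})$. For a graded object we use length in place of dimension. If $\CC$ is of finite type then $\Kdim\CC=\gamma(H^\bu(\CC))$. The centralizer of a tensor subcategory $\D$ of a braided category is denoted by $\D'$. We use the following facts.

\begin{enumerate}
\item[(F1)] \cite[Proposition 3.3, Corollary 4.1, Lemma 5.3]{NP}. If $\CC_1\to\CC_2$ is a surjective tensor functor and $\CC_1$ is of finite type, then so is $\CC_2$, and $H^\bu(\CC_2)$ is finite over $H^\bu(\CC_1)$. If $Z(\CC)$ is of finite type then so is each $\CC^*_\M$, and $\Kdim\CC^*_\M\leq\Kdim Z(\CC)$. Deligne products preserve finite type and add Krull dimensions.
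\item[(F2)] \cite[Section 4]{Sh}. For a tensor subcategory $\D$ of a non-degenerate braided category $\B$, we have $\D''=\D$ and $\FPdim\D\cdot\FPdim\D'=\FPdim\B$. This applies to $\B=Z(\CC)$, which has dimension $(\FPdim\CC)^2$.
\item[(F3)] \cite[Lemma 6.2.4]{EGNO}. The right adjoint of a surjective tensor functor $\CC_1\to\CC_2$ is exact, and it multiplies Frobenius--Perron dimensions by $\FPdim\CC_1/\FPdim\CC_2$.
\item[(F4)] \cite{Os}. In characteristic $p$, every symmetric fusion category has a symmetric tensor functor to $\Ver_p$.
\item[(F5)] \cite[Section 7]{Ve}, with \cite{Mas} and \cite[14.4]{Wa} for the super and classical cases. A commutative Hopf algebra in $\Ver_p$ with nilpotent augmentation ideal is, as an algebra, a tensor product of factors $k[t]/(t^{p^e})$ and $\Sym(L)$, with $L\ncong\1$ simple.
\end{enumerate}

The next observation is made in \cite[Section 10.3]{NP}.

\begin{lemma}\label{lem:cent}
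Let $\CC$ be braided with M\"uger center $\E$. The canonical functor $\CC\bt\CC^\rev\to Z(\CC)$ surjects onto $\E'$. If $\CC$ is of finite type then so is $\E'$, and $\Kdim\E'\leq2\Kdim\CC$.
\end{lemma}

\begin{proof}
The copies $\CC_\pm$ of $\CC$ and $\CC^\rev$ in $Z(\CC)$ centralize each other, so $\CC_\pm'=\CC_\mp$ by (F2). The subcategory they generate thus has centralizer $\CC_+\cap\CC_-=\E$, and so equals $\E'$. Now use (F1).
\end{proof}

\subsection{The monodromy action}
Let $\E$ be a symmetric tensor category. The coend $\OO_\E=\int^{U\in\E}U^*\ot U$ is a commutative Hopf algebra in $\E$ which coacts on every object. For $\E=\rep(G)$ it is $\OO(G)$ with the adjoint action. Given a tensor subcategory $\D\subset\E$, let $R(\E,\D)$ be the quotient of $\OO_\E$ by the ideal generated by the augmentation ideal of $\OO_\D$.

Suppose that $\E$ is a tensor subcategory of a braided category $\B$. For $W$ in $\B$, the monodromies $c_{W,U}c_{U,W}$ with $U\in\E$ assemble into a morphism
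\[
a_W:\OO_\E\ot W\to W,
\]
which is natural in $W$. The hexagon axioms and the symmetry of $\E$ show that $a_W$ is a module structure. They also show that $a_{U\ot W}$ is the action on the second factor whenever $U\in\E$. By construction, $W$ lies in $\D'$ exactly when $a_W$ factors through $R(\E,\D)$. For $\B=Z(\E)$ we recover the usual equivalence between $Z(\E)$ and the category of $\OO_\E$-modules in $\E$ \cite[Chapter 9]{Maj}.

\begin{lemma}\label{lem:quot}
We have $\FPdim R(\E,\D)=\FPdim\E/\FPdim\D$. Every quotient Hopf algebra of $\OO_\E$ is of the form $R(\E,\D)$.
\end{lemma}

\begin{proof}
Let $R$ be a quotient Hopf algebra. Then $R$-mod is a tensor subcategory of $Z(\E)$ which contains $\E$. It has dimension $\FPdim R\cdot\FPdim\E$, by (F3) for the forgetful functor. For $R=R(\E,\D)$ this subcategory is $\D'$, and (F2) gives the formula.

In general, the centralizer $\D$ of $R$-mod lies in $\E'=\E$. By (F2) the quotients $R$ and $R(\E,\D)$ have the same modules, so they are equal.
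\end{proof}

We call a Hopf algebra \emph{local} if its augmentation ideal $\m$ is nilpotent.

\begin{proposition}\label{prop:flat}
Let $\D\subset\E$ be symmetric tensor subcategories of a non-degenerate braided category $\B$. Suppose that $R=R(\E,\D)$ is local and lies in a tensor subcategory $\Sy\subset\E$. Then all simple objects of $\D'$ lie in $\E'$. Moreover, there is an algebra $\Lambda$ in $\Sy$, with a central algebra map $R\to\Lambda$, such that:
\begin{enumerate}
\item[(i)] $\D'$ is equivalent, as an $\Sy$-module category, to the category of $\Lambda$-modules in $\Sy$, and $\E'$ corresponds to the modules over $\bL=\Lambda/\m\Lambda$;
\item[(ii)] $\Tor^R_j(\1,\Lambda)=0$ for $j>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The objects of $\E'$ are the objects of $\D'$ killed by $\m$. These include all simples, since $\m$ is nilpotent.

(i) Let $P$ be a projective generator of $\D'$. The internal Hom functor $\underline{\Hom}(P,-):\D'\to\Sy$ is faithful, and it is exact because each $U\ot P$ is projective. By \cite[Theorem 7.10.1]{EGNO} it identifies $\D'$ with left modules over $\Lambda=\underline{\Hom}(P,P)^{op}$. The actions $a_W$ are natural and compatible with $\Sy$, so they are determined by their value on the free module $\Lambda$. They therefore come from a central algebra map $R\to\Lambda$.

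(ii) Let $P_U$ be the projective cover in $\D'$ of a simple object $U$. Its projective cover in $\E'$ is $\bar P_U=P_U/\m P_U$. For the $\m$-adic filtrations we have an epimorphism
\begin{equation}\label{eq:gr}
\gr R\ot\bar P_U\to\gr P_U.
\end{equation}
Hence $\FPdim P_U\leq\FPdim R\cdot\FPdim\bar P_U$. Multiplying by $\FPdim U$ and summing over $U$ gives
\[
\FPdim\D'\leq\FPdim R\cdot\FPdim\E'.
\]
This is an equality by (F2) and Lemma~\ref{lem:quot}, so every map \eqref{eq:gr} is an isomorphism. Thus $\gr\Lambda$ is free over $\gr R$. Filtering the bar complex for $\Tor^R(\1,\Lambda)$ by powers of $\m$ now gives the vanishing.
\end{proof}

\section{Tate resolutions and transgression}\label{sec:tate}

In this section $\Sy$ is a symmetric tensor category and $R$ is a local commutative Hopf algebra in $\Sy$. Complexes lie in $\operatorname{Ind}\Sy$ and are graded homologically, so $U[e]$ is $U$ placed in degree $e$. Dg modules have semifree resolutions built from the projective objects of $\Sy$. As usual, a quasi-isomorphism of dg algebras then induces an equivalence of derived categories.

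\subsection{Tate resolutions}
An \emph{even variable} is a complex $X=\chi[e]$, with $e\geq1$ and $\chi\ot\chi\cong\1$, such that the symmetry on $X\ot X$ is the identity. Given even variables $X_1,\dots,X_n$, let
\[
\Gamma=\bigoplus X_1^{(m_1)}\cdots X_n^{(m_n)}
\]
be their divided power algebra. Here $X^{(m)}$ is a copy of $X^{\ot m}$, and $X^{(a)}X^{(b)}=\binom{a+b}{a}X^{(a+b)}$.

Let $K$ be a commutative dg algebra, with cycles $w_i:X_i[-1]\to K$ of square zero. We write $K\langle X_1,\dots,X_n\rangle$ for $K\ot\Gamma$ with the differential $dX_i^{(m)}=w_iX_i^{(m-1)}$. If $H_\bu(K)$ is the exterior algebra $\bigotimes_i(\1\oplus w_i)$, then filtering by degree in the variables shows that $K\langle X_1,\dots,X_n\rangle$ has homology $\1$.

\begin{definition}
A \emph{Tate resolution of rank $n$} for $R$ is a quasi-isomorphism of dg $R$-algebras $Q=K\langle X_1,\dots,X_n\rangle\to\1$. We require that $K$ is non-negatively graded, that its terms are free $R$-modules, and that $H_\bu(\1\ot_RK)$ has finite total length.
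\end{definition}

Such a resolution has commuting $K$-linear chain maps $\partial_i:Q\to X_i\ot Q$, given by $X_i^{(m)}\mapsto X_i\ot X_i^{(m-1)}$. They act on
\[
T=H_\bu(\1\ot_RQ)=\Tor^R_\bu(\1,\1).
\]
Fixing isomorphisms $\chi_i^{\ot2}\cong\1$, we regard even powers of $\partial_i$ as endomorphisms of even degree.

For any $q_i\geq1$, the graded dual $T^*$ is finitely generated over $k[\partial_1^{2q_1},\dots,\partial_n^{2q_n}]$. By this we mean that $\Hom(P,T^*)$ is finitely generated for each projective $P$ in $\Sy$. To see this, filter by degree in the variables. The resulting spectral sequence converges to $T^*$, and its first page $H_\bu(\1\ot_RK)^*\ot\Gamma^*$ is finitely generated.

\begin{lemma}\label{lem:tate}
Let $\operatorname{char}k=p>0$.
\begin{enumerate}
\item[(i)] If $\Sy=\Ver_p$, then $R$ has a Tate resolution of rank $n=\gamma(T)$, and $2^n\leq\FPdim R$.
\item[(ii)] If $\Sy=\rep(\GG_{(r)})$ with $\GG$ smooth, then $R=\OO(\GG_{(r)})$, with the adjoint action, has a Tate resolution of rank $\dim\GG$.
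\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each factor in (F5) has Frobenius--Perron dimension at least $2$. It therefore suffices to give, for each factor, a resolution of rank one whose differential vanishes modulo $\m$.

For $R=k[t]/(t^N)$, take $K=R\oplus RY$ with $dY=t$, and $w=t^{N-1}Y$.

The other factors occur only for odd $p$. Let $L_i$ be the simple object of $\Ver_p$ coming from the Jordan block of size $i$. Then $\Pi=L_{p-1}$ is an odd line and $\Pi\ot L_i=L_{p-i}$. For $R=\Sym(\Pi)=\1\oplus\Pi$, take $K=R$, $w=\Pi$ and $X=\Pi[1]$.

Finally let $L=L_i$ with $2\leq i\leq p-2$. Exterior powers of degree less than $p$ commute with semisimplification, so $\wedge^iL=\1$ and $\wedge^{i+1}L=0$. The same statement for $\Pi\ot L$ gives $\Sym^{p-i}L=\Pi^{p-i}$ and $\Sym^{p-i+1}L=0$.

Let $K=\Sym(L)\ot\wedge(L)$ be the Koszul complex, that is, the symmetric algebra on the cone of $\mathrm{id}_L$. Its part of polynomial degree $j$ is exact for $0<j<p$, being a summand of a tensor power of that cone. It vanishes for $j>p$. For $j=p$ it is the single term $w=\Sym^{p-i}L\ot\wedge^iL$, in homological degree $i$. So $H_\bu(K)=\1\oplus w$. The variable $X=\Pi^{p-i}[i+1]$ is even, because $(p-i)+(i+1)$ is even.

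(ii) Let $S$ be the local ring of $\GG$ at the identity. Let $f_1,\dots,f_n\in S$ be the pullbacks, along the $r$-th Frobenius map, of regular parameters at the identity of $\GG^{(r)}$. They form a regular sequence with $S/(f_1,\dots,f_n)=R$. They are invariant under conjugation by $\GG_{(r)}$.

The normalized bar resolution of $k$ over $S$, with the shuffle product, is an equivariant commutative dg algebra. Let $K$ be its base change to $R$. Then $H_\bu(K)=\Tor^S(R,k)$ is the exterior algebra on the invariant cycles $w_i=[f_i]$, which have square zero. Also $H_\bu(k\ot_RK)=\Tor^S(k,k)$ is finite dimensional.
\end{proof}

\subsection{The change of rings spectral sequence}
Fix a Tate resolution $Q$. Let $\Lambda$ be an algebra in $\Sy$ with a central map $R\to\Lambda$, and suppose that $\Tor^R_{>0}(\1,\Lambda)=0$. Then $\Lambda_Q=Q\ot_R\Lambda\to\bL$ is a quasi-isomorphism, and we identify the derived categories of these two algebras.

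Let $M$ and $N$ be $\bL$-modules in $\Sy$. Since $\Lambda_Q$ is a bounded below complex of free $\Lambda$-modules, the derived base change of $M$ is
\[
\widetilde M=\Lambda_Q\ot_\Lambda M=(\1\ot_RQ)\ot M.
\]
By adjunction $\Ext^\bu_\Lambda(M,N)=\Ext^\bu_{\Lambda_Q}(\widetilde M,N)$. The canonical truncations of $\widetilde M$ give a first quadrant spectral sequence
\begin{equation}\label{eq:ss}
E_2^{a,b}=\Ext^a_{\bL}(T_b\ot M,N)\ \Rightarrow\ \Ext^{a+b}_\Lambda(M,N).
\end{equation}

A class $\zeta\in\Ext^b_\Lambda(M,N)$ induces a map $\zeta_*=\Tor^R(\1,\zeta):T\ot M\to T\ot N$ of degree $-b$. We call its component $T_b\ot M\to N$ the \emph{symbol} of $\zeta$. This is the map on homology induced by the adjoint $\widetilde M\to N[b]$, and it is also the image of $\zeta$ under the edge map to $E_2^{0,b}$.

By functoriality, \eqref{eq:ss} carries a left action of $\Ext^\bu_{\bL}(N,N)$ and a commuting right action of $\Ext^\bu_\Lambda(M,M)$. On $E_2$, a class $\zeta$ in the latter algebra acts by precomposition with $\zeta_*$.

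\begin{definition}
A \emph{lift} of $\partial_i^q$ is a morphism $\zeta:M\to X_i^{\ot q}\ot M$, in the derived category of $\Lambda$, whose symbol is the corresponding component of $\partial_i^q\ot\mathrm{id}_M$.
\end{definition}

\begin{lemma}\label{lem:trans}
Let $\operatorname{char}k=p>0$. Suppose that $\Ext^\bu_{\bL}(U\ot M,M)$ is a Noetherian left $\Ext^\bu_{\bL}(M,M)$-module for each $U$ in $\Sy$. Then for each $i$ there is a power $q$ of $p$ such that $\partial_i^q$ has a lift.
\end{lemma}

\begin{proof}
Write $X=X_i=\chi[e]$. The augmentation $K\to\1$ kills every $w_j$, since these are boundaries in $Q$. It thus induces maps of dg algebras $Q\to\Gamma$ and $\Lambda_Q\to\Gamma\ot\bL$, where $\Gamma$ has zero differential. So $\Gamma\ot M$ is a dg $\Lambda_Q$-module, and there is a module map $\rho:\widetilde M\to\Gamma\ot M$. With $\Gamma_+$ the augmentation ideal, we have a triangle
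\[
\Gamma_+\ot M\to\Gamma\ot M\to M\xrightarrow{\ \beta\ }\Gamma_+\ot M[1].
\]

For a power $q$ of $p$, let $\pi_q:\Gamma_+\ot M\to X^{(q)}\ot M$ be the projection. Since $\binom qa=0$ for $0<a<q$, this map kills $\Gamma_+^2\ot M$. It is therefore $\Lambda_Q$-linear, where $\Lambda_Q$ acts on the target through $\bL$. Put
\[
\tau_q=\pi_q[1]\circ\beta\in\Ext^{qe+1}_{\bL}(M,\chi^{\ot q}\ot M).
\]

The isomorphism class of $\chi^{\ot q}$ is independent of $q\geq p$. So $\tau_p,\tau_{p^2},\dots$ lie in a single Noetherian module, and for some $q$ we have
\[
\tau_q=\sum_{q'<q}h_{q'}[1]\circ\tau_{q'},
\]
with morphisms $h_{q'}:X^{(q')}\ot M\to X^{(q)}\ot M$ in the derived category of $\Lambda_Q$. By the triangle, $\pi_q-\sum h_{q'}\pi_{q'}$ extends to a morphism $\phi:\Gamma\ot M\to X^{(q)}\ot M$.

Each $h_{q'}$ is zero on homology, because its source and target are concentrated in different degrees. So $\phi$ induces the projection onto $X^{(q)}\ot M$. The adjoint of $\phi\rho$ is the required lift.
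\end{proof}

The next two results hold in any characteristic.

\begin{lemma}\label{lem:action}
If $\zeta$ is a lift of $\partial_i^q$, then its square $z\in\Ext^\bu_\Lambda(M,M)$ satisfies $z_*=\pm\partial_i^{2q}\ot\mathrm{id}_M$ on all of $T\ot M$.
\end{lemma}

\begin{proof}
Regard $x=\partial_i^{2q}$ as a class in $\Ext^d_R(\1,\1)$, with $d$ even. Maps induced on $\Tor^R(\1,M)$ through the first variable commute, up to the Koszul sign, with maps induced through the second. If $\epsilon$ denotes projection onto $\Tor_0$, we get
\[
\epsilon z_*=\epsilon\,\partial_i^q\zeta_*=\pm\epsilon\,\zeta_*\partial_i^q=\pm\epsilon x.
\]
So $u=z_*\mp x$ vanishes on $T_d\ot M$.

Fix $b$, and embed $T_b$ in an injective object $U$ of $\Sy$. The embedding extends to a chain map $\1\ot_RQ\to U[b]$. This defines a class $\theta\in\Ext^b_R(\1,U)$ whose action $T_b\ot M\to U\ot M$ is injective. Since $R$ is a Hopf algebra, $\1$ is the unit of a monoidal derived category, and so $x$ commutes with $\theta$. As $z_*$ also commutes with $\theta$, we have $\theta u=(U\ot u)\theta=0$ on $T_{b+d}\ot M$. Hence $u=0$.
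\end{proof}

\begin{proposition}\label{prop:fg}
Suppose that some power of each $\partial_i$ has a lift, with square $z_i$. Let $H$ be a finitely generated connected graded commutative algebra, with a graded algebra map to $\Ext^\bu_{\bL}(N,N)$. Suppose that $\Ext^\bu_{\bL}(U\ot M,N)$ is finite over $H$ for each $U$ in $\Sy$.

Then $\Ext^\bu_\Lambda(M,N)$ is generated by finitely many elements under left multiplication by $H$ and right multiplication by the $z_i$. Moreover
\[
\gamma(\Ext^\bu_\Lambda(M,N))\leq\gamma(H)+n.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:action}, the $z_i$ act on $E_2=\Ext^\bu_{\bL}(M,T^*\ot N)$ through commuting operators on $T^*$, and $T^*$ is finitely generated over $k[z]=k[z_1,\dots,z_n]$.

The socle filtration of $T^*$ in $\operatorname{Ind}\Sy$ is finite and stable under $k[z]$. Its layers are finite sums of terms $U\ot F$, with $U$ simple and $F$ a finite $k[z]$-module. Each $\Ext^\bu_{\bL}(M,U\ot N)\ot F$ is finite over the Noetherian algebra $H[z]$. By the long exact sequences, $E_2$ is finite over $H[z]$ as well.

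The differentials are $H[z]$-linear, so $E_\infty$ is finite over $H[z]$. Lifting its generators proves both claims.
\end{proof}

\section{Finite type braided categories I: positive characteristic}\label{sec:p}

\subsection{Passing between centralizers}

\begin{proposition}\label{prop:step}
Let $\operatorname{char}k=p>0$. Let $\D\subset\E$ be symmetric tensor subcategories of a non-degenerate braided category, with $\E'$ of finite type, and put $R=R(\E,\D)$. Suppose that either
\begin{enumerate}
\item[(a)] $R$ lies in a fusion subcategory $\Sy$ of $\E$, or
\item[(b)] $\E=\rep(\GG_{(r)})$ with $\GG$ smooth, and $\D=Vect$.
\end{enumerate}
Then $\D'$ is of finite type and $\Kdim\D'\leq\Kdim\E'+n$. In case {\rm(a)} we have $n=\gamma(\Tor^R(\1,\1))\leq\log_2\FPdim R$, and in case {\rm(b)} we have $n=\dim\GG$.
\end{proposition}

\begin{proof}
In case (a), let $\omega:\Sy\to\Ver_p$ be as in (F4). In case (b), let $\Sy=\E$ and let $\omega$ be the identity.

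\emph{Step 1: reduction to local $R$.} Only case (a) needs an argument. Each nontrivial simple subobject of $\omega R$ generates a nilpotent ideal, as its high symmetric powers vanish. So the idempotents of the Artinian ring $\Hom(\1,\omega R)$ split $\omega R$ into local factors. Since $\omega$ is exact and faithful, it follows that $R=\m^j\oplus\operatorname{Ann}(\m^j)$ for large $j$.

The local factor $R/\m^j$ is a quotient Hopf algebra, so it equals $R(\E,\D_1)$ for some $\D_1$, by Lemma~\ref{lem:quot}. The splitting of $R$ makes $\D_1'$ a direct summand of the abelian category $\D'$, and this summand contains $\1$. We may therefore replace $\D$ by $\D_1$. This does not change $\Tor^R(\1,\1)$.

\emph{Step 2: base change.} Take $\Lambda$ as in Proposition~\ref{prop:flat}, and let $M$ be the module corresponding to the unit object. The right adjoint $\omega^r$ of $\omega$ is exact. The object $A=\omega^r(\1)$ is a commutative algebra in $\Sy$, and its unit has a retraction $t:A\to\1$. For $N$ in $\E'$, adjunction and the projection formula give
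\begin{align*}
\Ext^\bu_{\omega\bL}(U\ot\omega M,\omega N)&=H^\bu(\E',\omega^r(U^*)\ot N),\\
\Ext^\bu_{\omega\Lambda}(\omega M,\omega N)&=H^\bu(\D',A\ot N).
\end{align*}
Under these identifications, Yoneda composition becomes the cup product followed by the multiplication of $A$. In particular $H^\bu(\D',A)$ is graded commutative, since $A$ is a commutative algebra in a braided category.

Let $H=H^\bu(\E')$ act on each object of $\E'$ through the tensor product. The groups in the first line are finite over $H$. So Lemmas~\ref{lem:tate} and~\ref{lem:trans}, and then Proposition~\ref{prop:fg}, apply to $\omega R\to\omega\Lambda$. The left action of $H$ on $H^\bu(\D',A\ot N)$ agrees, up to sign, with its right action through $H^\bu(\D',A)$.

We conclude that $H^\bu(\D',A\ot N)$ is finite over the subalgebra of $H^\bu(\D',A)$ generated by the image of $H$ and the $z_i$. It is thus a Noetherian $H^\bu(\D',A)$-module. Its growth is at most $\Kdim\E'+n$.

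\emph{Step 3: descent.} The retraction $t$ makes $H^\bu(\D',N)$ a summand of $H^\bu(\D',A\ot N)$. We have $t(yh)=y\,t(h)$ for $y\in H^\bu(\D',N)$ and $h\in H^\bu(\D',A)$. So every $H^\bu(\D')$-submodule $Y\subset H^\bu(\D',N)$ satisfies
\[
t\big(Y\cdot H^\bu(\D',A)\big)=Y.
\]
Hence $H^\bu(\D',N)$ is Noetherian over $H^\bu(\D')$. For $N=\1$ this shows that $H^\bu(\D')$ is finitely generated, and Step 2 gives the stated bound. All simples of $\D'$ lie in $\E'$, so induction on length completes the proof.
\end{proof}

\begin{lemma}\label{lem:chev}
Let $\E$ be a symmetric tensor category with the Chevalley property, and let $\bar\E$ be its fusion subcategory of semisimple objects. There is a chain of tensor subcategories $Vect=\E_0\subset\E_1\subset\dots\subset\E_s=\E$ such that each $R(\E_{i+1},\E_i)$ lies in $\bar\E$.
\end{lemma}

\begin{proof}
Take $\E_1=\bar\E$. If $\E_i\neq\E$, choose an object $U$ of minimal length outside $\E_i$, and let $\E_{i+1}$ be generated by $\E_i$ and $U$. As an algebra, $R=R(\E_{i+1},\E_i)$ is generated by the matrix coefficients of $U$ and their images under the antipode.

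Consider the difference $U\to U\ot R$ between the coaction and the trivial coaction. It is natural in $U$, and it vanishes on objects of $\E_i$. Now $U$ is not simple, and all of its proper subobjects and quotients lie in $\E_i$. So the difference factors through a map $U_1\to U_0\ot R$, where $U_1$ is a simple quotient of $U$ and $U_0$ is a simple subobject.

The matrix coefficients of $U$ therefore lie in a quotient of $\1\oplus(U_0^*\ot U_1)$. This object is in $\bar\E$, and hence so is $R$.
\end{proof}

\subsection{Stability of cohomology}

\begin{theorem}\label{thm:cent}
Let $\operatorname{char}k>0$, and let $\E$ be a symmetric tensor subcategory of a non-degenerate braided category $\B$. Suppose that $\E'$ is of finite type. Then $\B$ is of finite type, with $\Kdim\B\leq\Kdim\E'+c$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\E$ is semisimple, and $c=\Kdim Z(\E)$;
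\item[(ii)] $\E$ has the Chevalley property, and $c=\log_2\FPdim\E$;
\item[(iii)] $\E=\rep(\GG_{(r)})$ with $\GG$ smooth, and $c=\dim\GG$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (iii) is Proposition~\ref{prop:step}(b). For (ii), apply Proposition~\ref{prop:step}(a) along the chain $\E'=\E_s'\subset\dots\subset\E_0'=\B$ from Lemma~\ref{lem:chev}. The dimensions of the algebras $R(\E_{i+1},\E_i)$ have product $\FPdim\E$, by Lemma~\ref{lem:quot}.

For (i), Proposition~\ref{prop:step}(a) with $\D=Vect$ gives the result with $c=\gamma(T)$, where $T=\Tor^{\OO_\E}(\1,\1)$. In particular $Z(\E)$ is of finite type. Since $\E$ is semisimple, $H^b(Z(\E),N)=\Hom(T_b,N)$ for $N$ in $\E$. Hence $\gamma(T)=\Kdim Z(\E)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\CC$ be a braided tensor category of finite type with M\"uger center $\E$. Suppose that $\E$ and $c$ are as in one of the cases {\rm(i)--(iii)} of Theorem~\ref{thm:cent}, where in case {\rm(i)} we allow any characteristic. Then $Z(\CC)$ is of finite type, as is the dual $\CC^*_\M$ for every exact module category $\M$, and
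\[
\Kdim\CC^*_\M\leq\Kdim Z(\CC)\leq2\Kdim\CC+c.
\]
\end{theorem}

\begin{proof}
In positive characteristic, combine Lemma~\ref{lem:cent}, Theorem~\ref{thm:cent} for $\B=Z(\CC)$, and (F1). Case (i) in characteristic $0$ is \cite[Theorem 10.1]{NP}, whose proof shows that $\Kdim Z(\CC)=2\Kdim\CC$.
\end{proof}

\begin{corollary}\label{cor:examples}
The following categories are of finite type:
\begin{enumerate}
\item[(i)] the center and all duals of any braided fusion category;
\item[(ii)] in positive characteristic, $\rep(D^\omega(G))$ for any $\omega\in Z^3(G,\GG_m)$, where $G$ is a Frobenius kernel of a smooth group or a finite unipotent group scheme.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main}(i). In (ii), the non-degenerate category $\rep(D^\omega(G))$ contains $\E=\rep(G)$, and $\E'=\E$ by (F2). This subcategory is of finite type by \cite{FS}. When $G$ is unipotent it has the Chevalley property. So Theorem~\ref{thm:cent} applies.
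\end{proof}

\section{Finite type braided categories II: characteristic zero}\label{sec:0}

In this section $\operatorname{char}k=0$.

\subsection{The obstruction}
Suppose that the M\"uger center of a braided category $\CC$ is not semisimple. De-equivariantize $\CC$ by the maximal Tannakian subcategory of its M\"uger center. By \cite[Theorems 4.3 and 9.1]{NP}, this changes neither the finite type property nor the Krull dimension, for either $\CC$ or $Z(\CC)$.

By Deligne's theorem \cite{De}, the new M\"uger center $\E$ is the category of supermodules over the exterior algebra on an odd vector space $V$, of dimension $n\geq1$. We call a braided category with such a M\"uger center \emph{reduced}. The simple objects of $\E$ are $\1$ and the odd line $\Pi$, and they span a copy of $sVect$.

An \emph{odd derivation} of a reduced category $\CC$ is a natural transformation $\delta_U:U\to U\ot\Pi$ such that
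\[
\delta_{U\ot W}=U\ot\delta_W+(U\ot c_{\Pi,W})(\delta_U\ot W).
\]
The action of each $v\in V$ is an odd derivation $\delta^v$ of $\E$.

\begin{definition}\label{def:unob}
A reduced category $\CC$ is \emph{unobstructed} if every $\delta^v$ extends to an odd derivation of $\CC$. A general braided category is unobstructed if its M\"uger center is semisimple, or if the above de-equivariantization is unobstructed.
\end{definition}

\begin{theorem}\label{thm:char0}
Let $\CC$ be a braided tensor category of finite type in characteristic $0$. Then $Z(\CC)$ is of finite type if and only if $\CC$ is unobstructed. In that case $\Kdim Z(\CC)=2\Kdim\CC$, and every dual $\CC^*_\M$ is of finite type with $\Kdim\CC^*_\M\leq2\Kdim\CC$.
\end{theorem}

The case of a semisimple M\"uger center is proved in \cite{NP}. For the rest of the section we therefore assume that $\CC$ is reduced and of finite type.

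Let $\A=sVect'\subset Z(\CC)$. Monodromy with $\Pi$ is a natural involution, so $\A$ is a direct summand of $Z(\CC)$ containing $\1$. It suffices to study $\A$.

The Hopf algebra $R=R(\E,sVect)$ is the exterior algebra on $V^*$, and it lies in $\Sy=sVect$. It has the Tate resolution $R\langle X_1,\dots,X_n\rangle$, with one variable $X_i=\Pi[1]$ for each vector in a basis of $V^*$. Thus $T=\Gamma$ and $\Hom(T_1,\Pi)=V$. We use \eqref{eq:ss} for the algebra $\Lambda$ of Proposition~\ref{prop:flat}, with $M$ the unit object. In low degrees it gives an exact sequence
\[
H^1(\A,\Pi)\xrightarrow{\ \text{symbol}\ }V\xrightarrow{\ o\ }H^2(\E',\Pi).
\]

\begin{lemma}\label{lem:o}
The category $\CC$ is unobstructed if and only if $o=0$.
\end{lemma}

\begin{proof}
Let $0\to\Pi\to Y\to\1\to0$ be an extension in $\A$. Both end terms centralize $\CC\subset Z(\CC)$. So the monodromy of $U\in\CC$ with $Y$ is the identity plus a composite
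\[
\tilde\delta_U:U\ot Y\to U\xrightarrow{\delta_U}U\ot\Pi\to U\ot Y.
\]
The hexagon axiom says exactly that $\delta$ is an odd derivation. Here the quadratic term vanishes because $\Pi\to Y\to\1$ is zero. Up to sign, the symbol $v$ of the extension is the map $\m/\m^2\to\Pi$ induced by $a_Y$. By the definition of $a_Y$, this means that $\delta|_\E=\pm\delta^v$.

Conversely, let $\delta$ be an odd derivation of $\CC$. Then $c_{U,Y}\circ(\mathrm{id}+\tilde\delta_U)$ is a half-braiding on $Y=\1\oplus\Pi$. This defines an extension in $\A$ with associated derivation $\delta$.
\end{proof}

\begin{lemma}\label{lem:nec}
If $o\neq0$ then $\A$ is not of finite type.
\end{lemma}

\begin{proof}
Choose the variables so that every element of $\ker o$ vanishes on $X_1$. Let $\zeta\in H^m(\A)$ with $m>0$, and let $\sigma$ be its symbol. We claim that $\sigma$ vanishes on $X_1^{(m)}$.

For odd $m$ this holds because $\Hom(\Pi,\1)=0$. Let $m$ be even. Multiplication by $X_1^{(m-1)}$ on $\widetilde M=\Gamma\ot M$ is $\Lambda_Q$-linear. Composing it with the adjoint $\widetilde M\to M[m]$ of $\zeta$ gives a class in $H^1(\A,\Pi)$. The symbol of this class lies in $\ker o$, and its value on $X_1$ is $\pm m\,\sigma(X_1^{(m)})$. Since $m\neq0$ in $k$, the claim follows.

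The map $\zeta_*$ commutes with the $\partial_i$ up to sign. So it preserves the joint kernel $\bigoplus_jX_1^{(j)}$ of $\partial_2,\dots,\partial_n$. Applying $\partial_1^{j-m}$ and using the claim, we find that $\zeta_*$ kills every $X_1^{(j)}$.

Let $N$ be the injective hull of $\1$ in $\E'$. By \eqref{eq:ss} we have $H^j(\A,N)=\Hom(T_j,N)$, with $\zeta$ acting by precomposition with $\zeta_*$. So all elements of $H^\bu(\A,N)\cdot H^{>0}(\A)$ vanish on the $X_1^{(j)}$. For each even $j$, however, some map $T_j\to N$ is nonzero on $X_1^{(j)}$. Thus $H^\bu(\A,N)$ is not finitely generated.
\end{proof}

\subsection{The Krull dimension}

\begin{lemma}\label{lem:weyl}
If $\CC$ is unobstructed then $\Kdim\E'\leq2\Kdim\CC-n$.
\end{lemma}

\begin{proof}
As in Proposition~\ref{prop:flat}(i), present $\CC$ as the category of supermodules over a superalgebra. An odd derivation is then given by an odd supercentral element. The algebra
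\[
\widetilde H(\CC)=H^\bu(\CC,\1)\oplus H^\bu(\CC,\Pi)
\]
is the cohomology of the complex of all even and odd endomorphisms of a projective resolution $(P,d)$ of $\1$. We use total parity, the sum of degree and internal parity. For this parity $\widetilde H(\CC)$ is supercommutative, by the Eckmann--Hilton argument. The same holds for $\widetilde H(\E')$.

Choose odd derivations $\delta_1,\dots,\delta_n$ which extend a basis of $V$. Each acts as zero on $\1$, so $\delta_i=[d,s_i]$ on $P$ for some even homotopy $s_i$. As $\delta_i$ is supercentral, the operator $[s_i,-]$ commutes with $[d,-]$. It therefore induces an even derivation $h_i$ of $\widetilde H(\CC)$, of cohomological degree $-1$.

Let $\xi\in\Ext^1_\E(\1,\Pi)=V^*$ classify an extension $U$. Lift $P_0\to\1$ to $g:P_0\to U$, so that $gd$ represents $\xi$. On $P_0$ we have $gds_i=g\delta_i=\delta_ig$. Thus $h_i(\xi)$ is, up to sign, the scalar by which $\delta_i$ maps the top of $U$ to its socle. So $V^*$ has a basis $\xi_1,\dots,\xi_n$ with $h_i(\xi_i)=1$ and $h_i(\xi_j)=0$ for $i\neq j$. These classes are even, and hence central.

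Suppose $\xi_1f=0$ with $f\neq0$, and let $j$ be minimal with $h_1^jf=0$. Then $0=h_1^j(\xi_1f)=jh_1^{j-1}f$, a contradiction. The derivations $h_2,\dots,h_n$ descend to the quotient by $\xi_1$. By induction, $\xi_1,\dots,\xi_n$ is a regular sequence. Hence $\widetilde H(\CC)$ is free over $k[\xi]=k[\xi_1,\dots,\xi_n]$.

The two maps $\widetilde H(\CC)\to\widetilde H(\E')$, coming from $\CC$ and $\CC^\rev$, agree on $k[\xi]$. By Lemma~\ref{lem:cent} and (F1), $\widetilde H(\E')$ is finite over
\[
\widetilde H(\CC)\ot_{k[\xi]}\widetilde H(\CC).
\]
If $F(t)$ is the Hilbert series of $\widetilde H(\CC)$, then this algebra has Hilbert series $F(t)^2(1-t)^n$. Its pole at $t=1$ has order $2\Kdim\CC-n$.
\end{proof}

Let $I_\E$ be the right adjoint of the tensor product functor $\E\bt\E\to\E$.

\begin{lemma}\label{lem:ind}
For $U$ in $\E$ we have $H^\bu(\E',U)=H^\bu(\CC\bt\CC^\rev,I_\E(U))$.
\end{lemma}

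\begin{proof}
The formula holds with $I_\E$ replaced by the right adjoint $I$ of $\CC\bt\CC^\rev\to\E'$. By adjunction, $I_\E(U)$ is the largest subobject of $I(U)$ which lies in $\E\bt\E$. By (F2) and (F3), both objects have dimension $\FPdim\E\cdot\FPdim U$. So they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char0}]
Necessity follows from Lemmas~\ref{lem:o} and~\ref{lem:nec}.

Suppose that $\CC$ is unobstructed. Then $o=0$, so each $\partial_i$ has a lift $\zeta_i$. Apply Proposition~\ref{prop:fg} with $H=H^\bu(\E')$. Since $H^\bu(\A)$ is graded commutative and all simples of $\A$ lie in $\E'$, it shows that $\A$ is of finite type. Together with Lemma~\ref{lem:weyl}, it gives
\[
\Kdim Z(\CC)\leq\Kdim\E'+n\leq2\Kdim\CC.
\]
The assertion about duals now follows from (F1).

It remains to prove the opposite inequality. The symbols of the monomials of degree $b$ in the $\zeta_i$ span $\Hom(T_b,\Pi^b)$. Composing these monomials with classes from $\E'$ produces all of $E_2$, so \eqref{eq:ss} degenerates. Hence
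\begin{equation}\label{eq:count}
\dim H^m(Z(\CC))=\sum_b\binom{b+n-1}{n-1}\dim H^{m-b}(\E',\Pi^b).
\end{equation}

Let $G$ be the supergroup $V\rtimes\mathbb Z/2$. Then $I_\E$ is induction from the diagonal of $G\times G$. The diagonal lies in the subgroup $G_1=(V\times V)\rtimes\mathbb Z/2$, which has index two. The Koszul complex for the quotient of $V\times V$ by the diagonal is a coresolution of the trivial $G_1$-module. Its $b$-th term is induced from $\binom{b+n-1}{n-1}$ copies of $\Pi^b$.

Inducing to $G\times G$, we obtain a coresolution of an object which has $\1$ as a summand. Its $b$-th term consists of $\binom{b+n-1}{n-1}$ copies of $I_\E(\Pi^b)$. By the hypercohomology spectral sequence and Lemma~\ref{lem:ind}, $\dim H^m(\CC\bt\CC^\rev)$ is at most the right side of \eqref{eq:count}. Thus $2\Kdim\CC\leq\Kdim Z(\CC)$.
\end{proof}

\subsection{A practical check}
Let $J$ be the exterior algebra on $V^*$, now with $V$ acting by contraction. It is the injective hull of $\1$ in $\E$, and it is a commutative algebra in $\E$. The category $\CC_J$ of $J$-modules in $\CC$ is the de-equivariantization of $\CC$ by $V$. By adjunction, $H^\bu(\CC,\Pi^b\ot J)=\Ext^\bu_{\CC_J}(J,\Pi^b\ot J)$.

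\begin{corollary}\label{cor:parity}
If $H^2(\CC,\Pi\ot J)=0$, then $\CC$ is unobstructed. This holds, for example, when the unit and the odd line lie in different blocks of $\CC_J$.
\end{corollary}

\begin{proof}
We first claim that $H^a(\CC,\Pi^b\ot J)=0$ whenever $a\leq2$ and $a+b$ is odd. For $a=2$ this is the hypothesis. For $a=0$ it holds because $\Pi\ot J$ has socle $\Pi$.

For $a=1$, note that every nonzero ideal of $J$ contains its socle $\1$, so $J$ is a simple algebra in $\CC$. Simple algebras in finite tensor categories are exact \cite{CSZ}. The $J$-bimodules in $\CC$ therefore form a finite tensor category with unit $J$. In characteristic $0$ the unit of such a category has no self-extensions \cite[Theorem 2.17]{EO}. Since $J$ is commutative, any extension of $J$-modules is an extension of bimodules. So $H^1(\CC,J)=0$, which proves the claim.

The object $I_\E(\Pi^b\ot J)$ is injective in $\E\bt\E$. Computing its socle by adjunction shows that it is the sum of the two objects $(\Pi^{b_1}\ot J)\bt(\Pi^{b_2}\ot J)$ with $b_1+b_2\equiv b\pmod 2$. By Lemma~\ref{lem:ind} and the K\"unneth formula, the claim thus holds with $\E'$ in place of $\CC$.

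Finally, $\Pi$ has an injective resolution in $\E$ whose $j$-th term is a sum of copies of $\Pi^{j+1}\ot J$. We have just seen that $H^{2-j}(\E',\Pi^{j+1}\ot J)=0$ for $j=0,1,2$. Hence $H^2(\E',\Pi)=0$, and $o=0$.
\end{proof}

\begin{thebibliography}{EGNO}

\bibitem[AG]{AG} D. Arreola and S. Gelaki, \emph{On the twisted Drinfeld double and twisted Drinfeld center of a finite group scheme}, arXiv:2612.40247.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).

\bibitem[Ev]{Ev} L. Evens, \emph{The cohomology ring of a finite group}, Trans. Amer. Math. Soc. 101 (1961).

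\bibitem[FN]{FN} E. Friedlander and C. Negron, \emph{Cohomology for Drinfeld doubles of some infinitesimal group schemes}, Algebra Number Theory 12 (2018).

\bibitem[FS]{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

\bibitem[GO]{GO} S. Gelaki and V. Ostrik, \emph{On the Drinfeld center of the Verlinde category $\Ver_p$}, arXiv:2608.20465.

\bibitem[Maj]{Maj} S. Majid, \emph{Foundations of quantum group theory}, Cambridge Univ. Press, 1995.

\bibitem[Mas]{Mas} A. Masuoka, \emph{The fundamental correspondences in super affine groups and super formal groups}, J. Pure Appl. Algebra 202 (2005).

\bibitem[Ne]{Ne} C. Negron, \emph{Finite generation of cohomology for Drinfeld doubles of finite group schemes}, Selecta Math. 27 (2021).

\bibitem[NP]{NP} C. Negron and J. Y. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, Trans. Amer. Math. Soc. 375 (2022); arXiv:1807.08854.

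\bibitem[NWW]{NWW} V. C. Nguyen, X. Wang and S. Witherspoon, \emph{New approaches to finite generation of cohomology rings}, J. Algebra 587 (2021).

\bibitem[Os]{Os} V. Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. 26 (2020).

\bibitem[Sh]{Sh} K. Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).

\bibitem[Ta]{Ta} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957).

\bibitem[Ve]{Ve} S. Venkatesh, \emph{Harish-Chandra pairs and affine algebraic group schemes in the Verlinde category in positive characteristic}, Int. Math. Res. Not. (2023).

\bibitem[Wa]{Wa} W. Waterhouse, \emph{Introduction to affine group schemes}, Grad. Texts in Math. 66, Springer, 1979.

\bibitem[Wi]{Wi} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. 264 (1981).

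\end{thebibliography}

\end{document}
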